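\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{problem}[theorem]{\bf Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{On cross numbers of class groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality, with asymptotically optimal constant, that relates a zero-sum free sequence over a finite abelian group to an arbitrary subgroup. It carries the classical cross number bound for $p$-groups over to arbitrary groups, one large prime at a time. As a consequence, the Krause--Zahlten formula for the cross number holds asymptotically for ranks that are subexponential either in the smallest prime divisor of the group order or in the ratio of the total rank to the rank. The proof uses random walks in place of group algebras.
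\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $H$ be a Krull monoid with divisor theory $\varphi \colon H \to F$ and finite class group $G$. Geroldinger, Yan, and Zhong \cite{GYZ} studied the conductor submonoid $F_{\varphi} \subset F$, whose non-units are the multiples of nontrivial principal divisors. The gaps of $F_\varphi$ correspond to the nonempty zero-sum free sequences over $G$. Such a sequence $S = g_1 \cdot \ldots \cdot g_N$ has two classical measures of size, its length $N$ and its cross number $\mathsf k (S) = \sum_{i=1}^N 1/\ord (g_i)$. The length leads to the Davenport constant $\mathsf D (G)$. The cross number, due to Krause \cite{Kr84}, decides half-factoriality, and it is the main tool in Zhong's solution of the Characterization Problem for homocyclic class groups \cite{Zh26}.

The formula conjectured for the maximal cross number goes back to Krause and Zahlten \cite{KZ91}. It predicts that each cyclic summand of prime power order $q$ contributes $1-1/q$. Geroldinger \cite{Ge94} proved it for $p$-groups. Further families, with few prime divisors or of restricted shape, are treated in \cite{He14, Ki15}, and Girard \cite{Gi09} obtained asymptotic results in bounded rank. Large rank is an obstacle for both standard methods: group algebras in characteristic $p$ see only one prime, and the inductive method needs short zero-sum subsequences, which are guaranteed only at lengths exponential in the rank. For the Davenport constant, Wang \cite{Wa26} recently proved $\mathsf D (G) \le \frac{16}{5} \mathsf r (G) \exp (G)$. For fixed $r$, Girard \cite{Gi18} proved $\mathsf D (C_n^r) \sim rn$. Gao, Geroldinger, Wang, and Zeng \cite{GGWZ} showed that $\mathsf D (C_n^r) = r(n-1)+1$ holds for fixed $r$ and large $n$, but fails in large rank unless $n$ is a prime power.

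In this paper we show that every zero-sum free sequence $S$ and every subgroup $K \subset G$ satisfy
\begin{equation} \label{main}
\sum_{i} \frac{\log |K \cap \langle g_i \rangle|}{\ord (g_i)} \ \le \ (1+\varepsilon) \log |K| + \frac{\varepsilon \log |G|}{\log^2 (2rn)} \,.
\end{equation}
Here $r$ is the rank of $G$, $n$ is its exponent, and the sum runs over the terms for which $|K \cap \langle g_i \rangle|$ exceeds a threshold that is polynomial in $\log (2rn)$ for fixed $\varepsilon$ (Theorem \ref{4.2}). In particular, for a large prime $p$, the terms whose order is divisible by $p$ have cross number at most about the $p$-rank of $G$, just as if $G$ were a $p$-group (Theorem \ref{5.1}). This gives the asymptotic Krause--Zahlten formula in two wide ranges of unbounded rank, one of which allows all small primes (Theorem \ref{5.2}). Our results are asymptotic. They do not decide the exact formula, and the method says nothing about primes below the threshold.

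In Section \ref{3} we prove a criterion for the existence of zero-sum subsequences, by showing that the subsums of a growing random subsequence keep pace with a random walk conditioned to close up (Theorem \ref{3.4}). The analytic input is an inequality of Regev and Stephens-Davidowitz \cite{RSD17}, which Price \cite{Pr17} transferred to random walks. Our use of it is modelled on the Euclidean argument in \cite{GGWZ}, where weights are balanced and a nearest lattice point is compared with its neighbors. In Section \ref{4} we derive \eqref{main} from the criterion. Section \ref{5} contains the applications to cross numbers, to the orders of terms, and to Krull monoids.

\section{Preliminaries} \label{2}

Logarithms are natural. For $a, b \in \Z$ we set $[a,b] = \{x \in \Z \colon a \le x \le b\}$, and $\omega (n)$ is the number of distinct prime divisors of $n \in \N$.

\smallskip
\noindent
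{\bf Groups and sequences.} Let $G \cong C_{q_1} \oplus \ldots \oplus C_{q_s}$ be a finite abelian group, with prime powers $q_1, \ldots, q_s$. Then $\mathsf r^* (G) = s$ is the {\it total rank}, $\mathsf r_p (G)$ is the number of $q_j$ that are powers of the prime $p$, and $\mathsf r (G) = \max_p \mathsf r_p (G)$ is the {\it rank}. A sequence $S = g_1 \cdot \ldots \cdot g_N$ over $G$ is {\it zero-sum free} if $\sum_{i \in T} g_i \ne 0$ for all nonempty $T \subset [1,N]$. For a set $R$ of indices we write
\[
\Sigma (R) = \Big\{ \sum_{i \in T} g_i \colon T \subset R \Big\} \,,
\]
so that $0 \in \Sigma (R)$. Let $\mathsf k (G)$ be the largest cross number of a zero-sum free sequence, and $\mathsf K (G)$ that of a minimal zero-sum sequence. If $G$ is nontrivial and $p$ is the smallest prime divisor of $|G|$, then (\cite[Section 5.1]{GHK})
\begin{equation} \label{basic}
\mathsf k^* (G) := \sum_{j=1}^s \Big( 1 - \frac{1}{q_j} \Big) \le \mathsf k (G) \quad \text{and} \quad \mathsf k (G) + \frac{1}{\exp (G)} \le \mathsf K (G) \le \mathsf k (G) + \frac 1p \,.
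\end{equation}
The {\it Krause--Zahlten formula} is the equation $\mathsf K (G) = \mathsf K^* (G)$, where $\mathsf K^* (G) = \mathsf k^* (G) + 1/\exp (G)$. We need the following known bound. Its proof is the character argument of van Emde Boas and Kruyswijk \cite{EK69}.

\begin{lemma} \label{2.1}
We have $\mathsf k (G) \le \log |G|$.
\end{lemma}

\begin{proof}
Let $g_1 \cdot \ldots \cdot g_N$ be zero-sum free. Choose roots of unity $\zeta_1, \ldots, \zeta_N$ successively, where $\zeta_i$ is a most frequent value of $\chi (g_i)$ among the characters $\chi$ with $\chi (g_j) \ne \zeta_j$ for all $j<i$. The element $\prod_i (X^{g_i} - \zeta_i) \in \mathbb C [G]$ has a nonzero coefficient at $X^0$, whence some character does not annihilate it. Thus $1 \le |G| \prod_i (1 - 1/\ord (g_i))$, and the claim follows.
\end{proof}

\noindent
{\bf Random walks.} Let $(g_i)_{i \in I}$ be a finite family in $G$ and let $\rho = (\rho_i)_{i \in I} \in \R_{\ge 0}^I$. We denote by $w_\rho$ the distribution of $\sum_{i \in I} (N_i^+ - N_i^-) g_i$, where the $N_i^{\pm}$ are independent Poisson variables with mean $\rho_i$. Its support is the subgroup $\langle g_i \colon \rho_i > 0 \rangle$. We set $f_\rho (x) = w_\rho (x)/w_\rho (0)$.

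\begin{lemma}[\cite{RSD17, Pr17}] \label{2.2}
For all $x, y \in G$, we have $f_\rho (x)^2 f_\rho (y)^2 \le f_\rho (x+y) f_\rho (x-y)$.
\end{lemma}

\begin{proof}
For a lattice $\Lambda$ in a Euclidean space, put $\vartheta (u) = \sum_{v \in \Lambda + u} e^{-\pi \|v\|^2}$. The main theorem of \cite{RSD17} states that $\vartheta (u)^2 \vartheta (v)^2 \le \vartheta (0)^2 \vartheta (u+v) \vartheta (u-v)$ for all vectors $u, v$. We may assume that all $\rho_i$ are positive and that the $g_i$ generate $G$. For large $k$, take independent integer variables $u_{ij}$, with $i \in I$ and $j \in [1,k]$, such that $\PP (u_{ij} = a)$ is proportional to $(\rho_i/k)^{a^2}$. Apply the theorem to the kernel of $(u_{ij}) \mapsto \sum u_{ij} g_i$, with suitably scaled coordinates. This gives the asserted inequality for the distribution of $\sum u_{ij} g_i$, which tends to $w_\rho$ as $k \to \infty$.
\end{proof}

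\noindent
{\bf Random subsets.} The next lemma is of Brascamp--Lieb type, and we prove it by the entropy method of \cite{CC09}.

\begin{lemma} \label{2.3}
Let $\xi > 0$ and $k \in \N$ with $k \xi \le 1/2$. Give the elements of a finite set independent labels in $[0,k]$, each nonzero label having probability $\xi$, and let $R_j$ be the set of elements with label $j$. If, for $j \in [1,k]$, the event $E_j$ depends only on $R_j$, then
\[
\PP (E_1 \cap \ldots \cap E_k) \le \prod_{j=1}^k \PP (E_j)^{1/5} \,.
\]
\end{lemma}

\begin{proof}
Let $D (\cdot \| \cdot)$ denote relative entropy and put $\psi (t) = t \log t - t + 1$, so that $0 \le \psi (t) \le (t-1)^2$. The relative entropy of two Bernoulli distributions with parameters $q$ and $\xi$ is
\[
D (q \| \xi) = \xi \psi (q/\xi) + (1-\xi) \psi \big( (1-q)/(1-\xi) \big) \,.
\]
The second summand is at most $2 (q-\xi)^2$. The first is at least $(q-\xi)^2/2$, since its second derivative in $q$ is $1/q \ge 1$. Thus $D (q \| \xi) \le 5 \xi \psi (q/\xi)$. If $\boldsymbol \xi = (\xi_j)$ is the distribution of one label and $\boldsymbol q = (q_j)$ is any distribution on $[0,k]$, then $D (\boldsymbol q \| \boldsymbol \xi) = \sum_{j=0}^k \xi_j \psi (q_j/\xi_j)$. Hence $\sum_{j=1}^k D (q_j \| \xi) \le 5 D (\boldsymbol q \| \boldsymbol \xi)$.

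We may assume that $E = E_1 \cap \ldots \cap E_k$ has positive probability. Let $\mu$ be the distribution of the labels given $E$. Order the elements, and let $\boldsymbol q^{(i)}$ be the conditional distribution under $\mu$ of the $i$th label, given the earlier ones. The distribution of $R_j$ under $\mu$ has relative entropy at least $-\log \PP (E_j)$ with respect to its original distribution. By the chain rule and convexity, this relative entropy is at most $\sum_i \E_\mu D (q_j^{(i)} \| \xi)$. Therefore,
\[
- \sum_{j=1}^k \log \PP (E_j) \le 5 \sum_i \E_\mu D (\boldsymbol q^{(i)} \| \boldsymbol \xi) = 5 D (\mu \| \PP) = -5 \log \PP (E) \,. \qedhere
\]
\end{proof}

\section{Zero-sum subsequences of balanced families} \label{3}

Throughout this section, $(g_i)_{i \in I}$ is a finite family in a finite abelian group $G$. We begin with some consequences of Lemma \ref{2.2}. The monotonicity in Part 2 is essentially Price's theorem.

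\begin{lemma} \label{3.1}
Let $\rho \in \R_{\ge 0}^I$ and $x, y, g \in G$.
\begin{enumerate}
\item We have $1/|G| \le w_\rho (0) \le 1$ and $0 \le f_\rho (x) = f_\rho (-x) \le 1$.

\item We have $w_\rho (x+y) + w_\rho (x-y) \ge 2 f_\rho (y) w_\rho (x)$. Moreover, $f_\rho (x)$ is non-decreasing in each $\rho_i$, and $\frac{\partial}{\partial \rho_i} \log w_\rho (0) = -2 (1 - f_\rho (g_i))$.

\item If $f_\rho (g) = e^{-\kappa} > 0$, then $f_\rho (kg) \ge e^{-k^2 \kappa}$ for all $k \in \N_0$, and
\[
w_\rho (x \pm g) \le e^{\ord (g) \kappa} \, w_\rho (x) \,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. The distribution $w_\rho$ is symmetric and its Fourier transform is positive. Thus it takes its maximum at $0$.

2. The inequality follows from Lemma \ref{2.2} and the inequality of arithmetic and geometric means. We have $\frac{\partial}{\partial \rho_i} w_\rho (x) = w_\rho (x+g_i) + w_\rho (x-g_i) - 2 w_\rho (x)$. This gives the last formula, and also
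\[
\frac{\partial}{\partial \rho_i} f_\rho (x) = f_\rho (x+g_i) + f_\rho (x-g_i) - 2 f_\rho (g_i) f_\rho (x) \ge 0 \,.
\]

3. The support of $w_\rho$ is a subgroup containing $g$, so we may assume that it contains $x$. Put $c_k = \log w_\rho (x+(k+1)g) - \log w_\rho (x+kg)$. Lemma \ref{2.2} yields $c_{k+1} \ge c_k - 2\kappa$, whence $c_k \ge c_0 - 2k \kappa$ for $k \ge 0$. For $x=0$ we have $c_0 = -\kappa$, and summation gives the first claim. For arbitrary $x$ and $d = \ord (g)$, we get $0 = c_0 + \ldots + c_{d-1} \ge d c_0 - d(d-1) \kappa$, whence $c_0 \le d \kappa$. The same argument applies to $-g$.
\end{proof}

Let $M \ge 100$ and $J \ge 1$ be integers, and set
\[
\delta = 1/M \,, \qquad \xi = \delta^2/J \,, \qquad \eta = 2 e^{-J/70} \,.
\]
For $I' \subset I$, let $V (I') = \E \log |\Sigma (R)|$, where $R$ contains each element of $I'$ independently with probability $\xi$. Then $V$ is monotone and $0 \le V (I') \le \log |G|$.

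\begin{definition} \label{3.2}
A nonempty family $(g_i)_{i \in I}$ of nonzero elements is called {\it $(M,J)$-balanced} if there are positive integers $\rho_i$ and $L_i$ with $\eta \sum_{i \in I} \rho_i \le 1/100$ such that, for all $i \in I$,
\begin{enumerate}
\item[{\bf (B1)}] $M \le \rho_i \le L_i/(40M)$,
\item[{\bf (B2)}] $4 \ord (g_i) \, \rho_i \, (1 - f_\rho (g_i)) \le 1 - 12 \delta$,
\item[{\bf (B3)}] $V (I) - V (I \setminus \{i\}) \le 2^{-22} \xi/L_i$.
\end{enumerate}
\end{definition}

Suppose that the family is $(M,J)$-balanced, and note that this forces $J \ge 4$. Let $\tau = (\tau_i)_{i \in I}$ be independent and uniformly distributed with $0 \le \tau_i < 1$. For $m \in [1,M]$ and $j \in [1,J]$, we define
\[
I_m = \{ i \colon (m-1) \delta \le \tau_i < m \delta \} \quad \text{and} \quad R_{m,j} = \{ i \colon (j-1) \xi \le \tau_i - (m-1) \delta < j \xi \} \subset I_m \,.
\]
An index is called {\it reserved} if it lies in some $R_{m,j}$, which happens with probability $MJ\xi = \delta$. Given $\tau$, we choose uniformly distributed elements of the sets $\Sigma (R_{m,j})$, all independently. For $m \in [1,M]$, let $Z_m$ be the sum of the $J$ elements with first index $m$. The next lemma says that $Z_m$ is almost invariant under every $g_i$.

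\begin{lemma} \label{3.3}
Let $i \in I$, $m \in [1,M]$, and let $\phi$ be a measurable function with $0 \le \phi \le 1$. Conditionally on any value of $\tau_i$, we have
\[
\E \, \phi (\tau, Z_1, \ldots, Z_m \pm g_i, \ldots, Z_M) \le \Big( 1 + \frac{4}{L_i-1} \Big) \, \E \, \phi (\tau, Z_1, \ldots, Z_M) + \eta \,.
\]
\end{lemma}

\begin{proof}
Write $g = g_i$ and $L = L_i$. We first consider a sum $S_k$ of $k \ge 1$ independent variables, uniformly distributed in $[0,L-1]$. Let $N (x)$ be the number of tuples $u \in [0,L-1]^k$ with sum $x$. Count the pairs $(u,u')$ in which $u$ has sum $x$ and $u'$ arises from $u$ by lowering one positive entry $u_j$ by one, giving such a pair the weight $u_j = u_j'+1$. This shows that $x N (x) \le (x-1+k) N (x-1)$. Hence $N (x) \le (1 + 4/(L-1)) N (x-1)$ for $x \ge k (L-1)/4$. By Hoeffding's inequality, $\PP (S_k < k(L-1)/4) \le e^{-k/8}$. Since $S_k$ is symmetric about its mean, every function $0 \le \phi_0 \le 1$ on $\Z$ satisfies
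\begin{equation} \label{shift-Z}
\E \, \phi_0 (S_k \pm 1) \le \Big( 1 + \frac{4}{L-1} \Big) \E \, \phi_0 (S_k) + e^{-k/8} \,.
\end{equation}
This is trivially true for $k=0$ as well.

Put $A_j = \Sigma (R_{m,j} \setminus \{i\})$, and call $j \in [1,J]$ {\it good} if $|(A_j+g) \setminus A_j| \le |A_j|/(2L)$. We have
\[
V (I) - V (I \setminus \{i\}) = \xi \, \E \log \big( |A_j \cup (A_j+g)|/|A_j| \big) \,.
\]
Since $\log (1 + 1/(2L)) \ge 1/(3L)$, Condition (B3) and Markov's inequality show that $j$ fails to be good with probability at most $2^{-20}$. By Lemma \ref{2.3}, the probability that at least $J/2$ indices fail is at most $2^J 2^{-4J/2} = 2^{-J}$.

Fix $\tau$ outside this event. Then there are at least $J/4$ good indices $j$ with $i \notin R_{m,j}$. For such $j$, the set $A_j$ is a disjoint union of cosets of $\langle g \rangle$ and of $|(A_j+g) \setminus A_j|$ maximal progressions with difference $g$. Cut each progression into blocks of $L$ consecutive elements and a rest of fewer than $L$ elements. The cosets and blocks contain at least half of $A_j$. Let $\nu$ be the distribution of $S_1 g$. The uniform distribution on a block or on a coset has $\nu$ as a convolution factor. Hence the uniform distribution on $A_j$ has the form $\frac 12 \mu_j * \nu + \frac 12 \mu_j'$, with probability measures $\mu_j$ and $\mu_j'$.

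Toss a fair coin for each of these $j$ to select one of the two summands, and let $k$ count the selections of the first one. Given the coins, $Z_m$ is distributed as $S_k g$ plus an independent variable. Thus \eqref{shift-Z} applies, and the total error is at most
\[
2^{-J} + \Big( \frac{1 + e^{-1/8}}{2} \Big)^{J/4} \le 2 e^{-J/70} = \eta \,. \qedhere
\]
\end{proof}

\begin{theorem} \label{3.4}
An $(M,J)$-balanced family is not zero-sum free.
\end{theorem}

\begin{proof}
We may assume that the $g_i$ generate $G$. Consider the continuous-time random walk on $G$ that starts at $0$ and, for each $i \in I$, jumps by $g_i$ at rate $\rho_i + \frac 12$ and by $-g_i$ at rate $\rho_i$. Let $P_t$ be its distribution at time $t$, which is positive on $G$ for $t>0$.

Put $T = M/(M-1)$ and $Z = Z_1 + \ldots + Z_M$. Given $(\tau, Z_1, \ldots, Z_M)$, let $(X_t)_{0 \le t \le T}$ be this walk conditioned on $X_T = -Z$, and define
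\[
W_m = Z_m + X_{mT/M} - X_{(m-1)T/M} \quad \text{for } m \in [1,M] \,.
\]
Then $W_1 + \ldots + W_M = 0$. Since the sets $I_m$ are disjoint, it suffices to show that, with positive probability, $W_1 \ne 0$ and $W_m \in \Sigma (I_m)$ for all $m$. The $M$ increments of the conditioned walk are exchangeable, and their distribution depends only on $Z$. Hence $\PP (W_m \in \Sigma (I_m))$ does not depend on $m$.

For real numbers $\delta^2 \le s \le \delta$ and $0 \le t \le T/M$, we set
\[
A = \Sigma (\{j \colon \tau_j < s\}) \,, \qquad W = Z_1 + X_t \,, \qquad \Psi (s,t) = \PP (W \in A) \,.
\]
The function $\Psi$ is smooth, $\Psi (\delta^2, 0) = 1$, and $\Psi (\delta, T/M) = \PP (W_1 \in \Sigma (I_1))$. We compare its two partial derivatives.

\smallskip
\noindent
{\bf Step 1: The derivative in $s$.} For $i \in I$, put
\[
A^{(i)} = \Sigma (\{j \ne i \colon \tau_j < s\}) \,, \quad E_i = (A^{(i)} + g_i) \setminus A^{(i)} \,, \quad \pi_i = \PP (W \in E_i \mid i \text{ is not reserved}) \,.
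\]
Condition on $W$ and on all sets $R_{m,j}$. The indices that are not reserved then satisfy $\tau_j < s$ independently, with probability $(s - \delta^2)/(1-\delta)$. Whether $\tau_i < s$ affects the event $W \in A$ precisely when $W \in E_i$. Differentiating, which is Russo's formula \cite{Ru81}, and averaging, we obtain
\begin{equation} \label{ds}
\frac{\partial \Psi}{\partial s} = \sum_{i \in I} \pi_i \,.
\end{equation}

\smallskip
\noindent
{\bf Step 2: The drift of the conditioned walk.} Given $Z$, the probability of $X_t = x$ equals $P_t (x) P_{T-t} (-Z-x)/P_T (-Z)$. Differentiation yields $\partial \Psi/\partial t = \sum_{i \in I} \Gamma_i$, where
\[
\Gamma_i = \E \Big[ \lambda_i^+ \big( 1_A (W+g_i) - 1_A (W) \big) + \lambda_i^- \big( 1_A (W-g_i) - 1_A (W) \big) \Big]
\]
and, with $z = -Z-X_t$,
\[
\lambda_i^+ = \Big( \rho_i + \frac 12 \Big) \frac{P_{T-t} (z-g_i)}{P_{T-t} (z)} \,, \qquad \lambda_i^- = \rho_i \, \frac{P_{T-t} (z+g_i)}{P_{T-t} (z)} \,.
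\]
Fix $i$, and put $g = g_i$, $\theta = 1 - f_\rho (g)$, and $u = - \ord (g) \log (1-\theta)$. By (B1) and (B2), we have $\theta \le \delta/4$ and
\[
u \le \frac{\ord (g) \, \theta}{1-\theta} \le \frac{1 - 11 \delta}{4 \rho_i} \le \frac{\delta}{4} \,.
\]
Since $T-t \ge 1$, the distribution $P_{T-t}$ has $w_\rho$ as a convolution factor. By Lemma \ref{3.1}.3, the two quotients of values of $P_{T-t}$ lie between $e^{-u}$ and $e^u$. Thus $\lambda_i^- \le 2 \rho_i$ and
\[
\Big| \lambda_i^+ - \lambda_i^- - \frac 12 \Big| \le \frac{e^u-1}{2} + 2 \rho_i \sinh u \le u + 2 \rho_i u (1+\delta) \le \frac 12 - \frac 92 \delta \,.
\]
Put $\gamma = 10/L_i$. By (B1), we have $\gamma \lambda_i^- \le \delta/2$, whence
\begin{equation} \label{drift}
\lambda_i^+ - (1+\gamma) \lambda_i^- \ge 0 \quad \text{and} \quad \lambda_i^+ - (1-\gamma) \lambda_i^- \le 1 - 4 \delta \,.
\end{equation}

\smallskip
\noindent
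{\bf Step 3: Cancelling opposite jumps.} Replacing $(Z_1,Z_2)$ by $(Z_1 \pm g, Z_2 \mp g)$ changes neither $Z$ nor the conditional distribution of $X_t$. We integrate out $X_t$ and apply Lemma \ref{3.3} twice, using $(1 + 4/(L_i-1))^2 \le 1+\gamma$. For every function $0 \le \phi \le 1$, this gives
\begin{equation} \label{shift-W}
\E \, \phi (\tau, Z, X_t, W \pm g) \le (1+\gamma) \, \E \, \phi (\tau, Z, X_t, W) + 3 \eta \,,
\end{equation}
also conditionally on $\tau_i$. Let $\phi^+ (y)$ be the indicator of $y \notin A$, $y+g \in A$, and let $\phi^- (y)$ be the indicator of $y \in A$, $y+g \notin A$. Then
\[
\Gamma_i = \E \big[ \lambda_i^+ (\phi^+ - \phi^-) (W) - \lambda_i^- (\phi^+ - \phi^-) (W-g) \big] \,.
\]
Since $\lambda_i^-/(2\rho_i) \le 1$ is a function of $(Z,X_t)$, Inequality \eqref{shift-W} implies
\begin{align*}
\E \, \lambda_i^- \phi^+ (W-g) & \le (1+\gamma) \, \E \, \lambda_i^- \phi^+ (W) + 6 \rho_i \eta \,, \\
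\E \, \lambda_i^- \phi^- (W-g) & \ge (1-\gamma) \, \E \, \lambda_i^- \phi^- (W) - 6 \rho_i \eta \,.
\end{align*}
Together with \eqref{drift}, we obtain
\begin{equation} \label{Gamma}
\Gamma_i \ge - (1 - 4 \delta) \, \E \, \phi^- (W) - 12 \rho_i \eta \,.
\end{equation}

\smallskip
\noindent
{\bf Step 4: Comparison with $\pi_i$.} If $\tau_i \ge s$, then $A = A^{(i)}$, and $\phi^- (W) = 1$ means that $W+g \in E_i$. If $\tau_i < s$, then $A = A^{(i)} \cup (A^{(i)}+g)$. In this case $W+g \notin A$ forces $W \notin A^{(i)}$, so that $\phi^- (W) = 1$ implies $W \in E_i$.

The conditional distribution of $((\tau_j)_{j \ne i}, Z_1, \ldots, Z_M, X_t)$ is the same for all values of $\tau_i$ for which $i$ is not reserved. For these values, \eqref{shift-W} shows that each of the events $W \in E_i$ and $W+g \in E_i$ has probability at most $\pi' := (1+\gamma) \pi_i + 3 \eta$.

Now suppose that $i \in R_{m,j}$, and put $B = \Sigma (R_{m,j} \setminus \{i\})$. The uniform distribution on $B \cup (B+g)$ is bounded above by the sum of the uniform distributions on $B$ and on $B+g$. Thus, given the other coordinates of $\tau$, the distribution of $(Z_1, \ldots, Z_M)$ is bounded by the sum of two measures: its distribution when $i$ is not reserved, and the translate of that distribution by $g$ in the $m$th coordinate. Integrating out $X_t$ and using Lemma \ref{3.3}, we see that each of the two events has probability at most $(2+\gamma) \pi' + \eta$.

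The index $i$ is reserved with probability $\delta$, and $\gamma \le \delta^2/4$. Hence
\[
\E \, \phi^- (W) \le (1 + \delta + \delta \gamma) \pi' + \delta \eta \le (1 + 2 \delta) \pi_i + 4 \eta \,,
\]
and \eqref{Gamma} gives $\Gamma_i \ge - (1 - 2 \delta) \pi_i - 13 \rho_i \eta$.

\smallskip
\noindent
{\bf Step 5: Conclusion.} The segment $s = \delta^2 + (1-\delta)^2 t$ joins $(\delta^2, 0)$ to $(\delta, T/M)$. By \eqref{ds} and Step 4, the derivative of $\Psi$ along it, with respect to $t$, is at least $-13 \eta \sum_i \rho_i \ge -13/100$. Therefore, the probability that $W_m \notin \Sigma (I_m)$ for some $m$ is at most $13T/100 < 1/7$.

Finally, for any $i \in I$ we have $g_i \ne 0$, and \eqref{shift-W} gives $\PP (W_1 = 0) \le (1+\gamma) \PP (W_1 = g_i) + 3 \eta$. Hence $\PP (W_1 = 0) \le 2/3$. Since $1/7 + 2/3 < 1$, the proof is complete.
\end{proof}

\section{An inequality for zero-sum free sequences} \label{4}

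In this section we search a given sequence for a balanced subfamily, by lowering the rates $\rho_i$ one at a time. To bound the number of steps, we use the function
\[
\Delta (\rho, U) = \log \frac{|U| \, w_\rho (0)}{w_\rho (U)} = - \log \Big( \frac{1}{|U|} \sum_{x \in U} f_\rho (x) \Big) \,,
\]
where $U \subset G$ is a subgroup. By Lemma \ref{3.1}, it is nonnegative and non-increasing in each $\rho_i$.

\begin{lemma} \label{4.1}
Let $K, U \subset G$ be subgroups, $g \in G$, $d = \ord (g)$, $h = |K \cap \langle g \rangle|$, and $U' = U + \langle g \rangle$. If $f_\rho (g) = e^{-\kappa}$ with $\kappa \le h/(4d^2)$, then
\[
\Delta (\rho, U') \le \Delta (\rho, U) + \frac 12 \log \frac{|U' \cap K|}{|U \cap K|} + \frac{1}{2h} \log \frac{|U'|}{|U|} \,.
\]
\end{lemma}

\begin{proof}
We may assume that $m = |U'|/|U| \ge 2$. Sum the inequality of Lemma \ref{3.1}.2 over $x \in U$, and use the symmetry of $w_\rho$ and Lemma \ref{3.1}.3. This gives $w_\rho (U+kg) \ge e^{-k^2 \kappa} w_\rho (U)$, whence
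\[
e^{\Delta (\rho,U) - \Delta (\rho,U')} = \frac{w_\rho (U')}{m \, w_\rho (U)} \ge \frac 1m \sum_{k=0}^{m-1} e^{-k^2 \kappa} \ge \int_0^1 e^{-\kappa m^2 v^2} dv \,.
\]
The element $(d/h) g$ generates $K \cap \langle g \rangle$. Its order $m'$ modulo $U$ satisfies
\[
m' \le h \,, \qquad m' \le |U' \cap K|/|U \cap K| \,, \qquad m \le m' d/h \,.
\]
Thus $\kappa m^2 \le m'^2/(4h) \le m'/4$. If $m' = 1$, then the integral is at least $e^{-1/(4h)} \ge m^{-1/(2h)}$. If $m' \ge 2$, then it is at least $2 m'^{-1/2} \int_0^{1/\sqrt 2} e^{-v^2} dv \ge m'^{-1/2}$.
\end{proof}

Our main result follows. For integers $M \ge 100$ and $r \ge 1$, and for real $x \ge 2$, we set
\begin{equation} \label{Q}
Q (x) = \big( 2^{32} M^3 \log^2 (2rx) \big)^M \,.
\end{equation}

\begin{theorem} \label{4.2}
Let $G$ be a finite abelian group of rank at most $r$, let $K \subset G$ be a subgroup, and let $S = g_1 \cdot \ldots \cdot g_N$ be a zero-sum free sequence over $G$ whose terms have order at most $x$. Then, for every integer $M \ge 100$,
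\[
\sum_{\substack{i \in [1,N] \\ |K \cap \langle g_i \rangle| \ge Q (x)}} \frac{\log |K \cap \langle g_i \rangle|}{\ord (g_i)} \ \le \ \Big( 1 + \frac{22}{M} \Big) \log |K| + \frac{\log |G|}{M^2 \log^2 (2rx)} \,.
\]
\end{theorem}

\begin{proof}
Put $Q = Q (x)$, $d_i = \ord (g_i)$, $h_i = |K \cap \langle g_i \rangle|$, and $e_i = d_i/h_i \in \N$. Passing to a subsequence, we may assume that $h_i \ge Q$ for all $i$. The subgroup generated by the terms has order at most $x^{rx}$. Hence Lemma \ref{2.1} gives $\mathsf k (S) \le r x^2$, and so $\sum_i d_i \le r x^4$. We choose $J = \lceil 70 \log (200 r x^4) \rceil \le 2^9 \log (2rx)$, and define $\delta$, $\xi$, $\eta$, and $V$ as in Section \ref{3}. Then
\begin{equation} \label{par}
\eta \sum_{i=1}^N d_i \le \frac{1}{100} \quad \text{and} \quad h_i^\delta \ge Q^\delta \ge 2^{23} M^3 J \,.
\end{equation}
The integers
\[
a_i = e_i \lceil h_i^{\delta} \rceil \,, \qquad b_i = e_i \lceil h_i^{1-4\delta} \rceil \,, \qquad L_i = e_i \lceil h_i^{1-3\delta} \rceil
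\]
satisfy $M \le a_i \le b_i \le d_i$ and $b_i \le L_i/(40M)$.

We start with $I = [1,N]$ and $\rho_i = b_i$ for all $i$. To {\it delete} an index $i$ means to remove it from $I$ and to set $\rho_i = 0$. We perform one of the following operations as long as possible.
\begin{itemize}
\item If $i \in I$ violates (B3), delete it.
\item If $i \in I$ violates (B2) and $\rho_i = a_i$, delete it.
\item If $i \in I$ violates (B2) and $\rho_i > a_i$, lower $\rho_i$ by one.
\end{itemize}
The process terminates. If the final set $I$ were nonempty, then $(g_i)_{i \in I}$ would be $(M,J)$-balanced, contradicting Theorem \ref{3.4}. Thus $[1,N]$ is the disjoint union of the sets $I'$ and $I''$ of indices deleted by the first and by the second operation, respectively.

\smallskip
\noindent
{\bf Step 1: The indices in $I'$.} The number $V (I)$ never increases, and deleting $i \in I'$ lowers it by more than $2^{-22} \xi/L_i$. Hence $\sum_{i \in I'} 1/L_i \le 2^{22} M^2 J \log |G|$. Since $\log h_i \le M h_i^\delta$ and $L_i \le 2 d_i h_i^{-3\delta}$, it follows from \eqref{par} that
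\begin{equation} \label{first}
\sum_{i \in I'} \frac{\log h_i}{d_i} \le \frac{2M}{Q^{2\delta}} \sum_{i \in I'} \frac{1}{L_i} \le Q^{-\delta} \log |G| \,.
\end{equation}

\smallskip
\noindent
{\bf Step 2: The lowerings.} For $i \in [1,N]$, put $\theta_i = 1 - f_\rho (g_i)$. By Lemma \ref{3.1}.2, neither $\theta_i$ nor $\log w_\rho (0)$ ever decreases during the process. We call the increase of $\log w_\rho (0)$ in an operation its {\it gain}. All gains together are at most $\log |G|$.

The {\it value} of a lowering of $\rho_i$ is defined as $(1 - 12 \delta)/(2 d_i \rho_i)$, with $\rho_i$ taken before the operation. By Lemma \ref{3.1}.2, the gain is at least $2 \theta_i$, with $\theta_i$ also taken before the operation. Since (B2) is violated, the gain is at least the value.

Call $i$ {\it small} as long as $\theta_i < 1/(5 d_i e_i)$. For each $i$, every lowering of $\rho_i$, with at most one exception, belongs to one of the following two cases.

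\smallskip
\noindent
CASE 1: The index $i$ is not small before the lowering.

The gain is at least $2/(5 d_i e_i)$. The value is at most $Q^{-\delta}/(2 d_i e_i)$, because $\rho_i \ge a_i \ge e_i Q^\delta$. Hence all these lowerings have total value at most $\frac 54 Q^{-\delta} \log |G|$.

\smallskip
\noindent
CASE 2: The index $i$ is still small after the lowering.

Let $\rho^{(k)}$ be the vector of rates after $k$ operations, and let $U_k$ be the subgroup generated by those $g_j$, $j \in [1,N]$, for which $j$ is small at that time. Then $U_{k+1} \subset U_k$. For a subgroup $U$, put $c (U) = \frac 12 \log |U \cap K| + \frac{1}{2Q} \log |U|$. If $j$ is small, then $-\log (1-\theta_j) \le 1/(4 d_j e_j) = h_j/(4 d_j^2)$. Adjoining the generators of $U_k$ to $U_{k+1}$ one at a time, we infer from Lemma \ref{4.1} that
\[
\Delta (\rho^{(k)}, U_{k+1}) \ge \Delta (\rho^{(k)}, U_k) - \big( c (U_k) - c (U_{k+1}) \big) \,.
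\]
The difference $\Delta (\rho^{(k+1)}, U_{k+1}) - \Delta (\rho^{(k)}, U_{k+1})$ is nonnegative for every operation. For a lowering in CASE 2 it equals the gain, because $g_i \in U_{k+1}$ and so $w_\rho (U_{k+1})$ does not depend on $\rho_i$. At the end of the process we have $\rho = 0$, no index is small, and $\Delta = 0$. Summing over all operations, we see that the lowerings in CASE 2 have total gain at most $c (U_0) \le c (G)$. The same bound holds for their total value.

\smallskip
\noindent
{\bf Step 3: The indices in $I''$.} For $i \in I''$, the rate $\rho_i$ was lowered from $b_i$ to $a_i$. With any one term omitted, the sum of $1/k$ over $k \in [a_i+1, b_i]$ is at least
\[
\log \frac{b_i+1}{a_i+2} \ge \log \frac{h_i^{1-4\delta}}{4 h_i^\delta} \ge (1 - 6 \delta) \log h_i \,.
\]
Step 2 therefore gives
\[
(1 - 18 \delta) \sum_{i \in I''} \frac{\log h_i}{2 d_i} \le \frac 12 \log |K| + \Big( \frac{1}{2Q} + \frac{5}{4 Q^\delta} \Big) \log |G| \,.
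\]
We have $(1 - 18 \delta)^{-1} \le 1 + 22 \delta$. Adding \eqref{first}, we obtain
\[
\sum_{i=1}^N \frac{\log h_i}{d_i} \le (1 + 22 \delta) \log |K| + 6 Q^{-\delta} \log |G| \,,
\]
and the assertion follows from \eqref{Q}.
\end{proof}

\begin{example} \label{4.3}~

1. The coefficient of $\log |K|$ cannot be replaced by a constant smaller than $1$. Indeed, let $(e_1, \ldots, e_s)$ be a basis of $G$ with $\ord (e_j) = n_j \ge Q (x)$, and let $K = G$. For $S = \prod_j e_j^{n_j-1}$, the left hand side in Theorem \ref{4.2} equals $\sum_j (1 - 1/n_j) \log n_j$.

2. An error term depending on $G$ is unavoidable. Let $p$ be a large prime, $s = p^2$, and $G = C_2^s \oplus C_p$, with basis $(e_1, \ldots, e_s, e)$. The sequence $\prod_j (e_j+e)$ is zero-sum free. For $K = \langle e \rangle$ and fixed $M$, the left hand side equals $\frac p2 \log |K|$.
\end{example}

\section{Cross numbers and the arithmetic of Krull monoids} \label{5}

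In this section, $G$ is a nontrivial finite abelian group with exponent $n$ and rank $r$, $M \ge 100$ is an integer, and $Q (\cdot)$ is given by \eqref{Q}. If $G$ is a $p$-group, then $\mathsf k (G) < \mathsf r_p (G)$ by \cite{Ge94}. Our first application is a local version of this bound for arbitrary groups.

\begin{theorem} \label{5.1}
Let $S = g_1 \cdot \ldots \cdot g_N$ be a zero-sum free sequence over $G$.
\begin{enumerate}
\item If $q \ge Q (n)$ is a power of a prime $p$, then
\[
\sum_{q \mid \ord (g_i)} \frac{1}{\ord (g_i)} \le \Big( 1 + \frac{22}{M} \Big) \mathsf r_p (G) + \frac{r}{M \omega (n)} \,.
\]

\item If all prime divisors of $n$ are at least $Q (n)$, then
\[
\sum_{i=1}^N \frac{\omega (\ord (g_i))}{\ord (g_i)} \le \Big( 1 + \frac{23}{M} \Big) \mathsf r^* (G) \,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $K = \{g \in G \colon qg = 0\}$. Then $\log |K| \le \mathsf r_p (G) \log q$, and $|K \cap \langle g_i \rangle| = q$ whenever $q \mid \ord (g_i)$. Apply Theorem \ref{4.2} with $x=n$ and divide by $\log q$. For the error term, use $\log |G| \le r \log n$ and $\omega (n) \le 2 \log n$.

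2. Sum Part 1, with $q=p$, over the prime divisors $p$ of $n$.
\end{proof}

Under the assumption of Part 2, a sequence with nearly maximal cross number therefore owes almost all of it to terms of prime power order. The next theorem lowers the threshold for the primes. To state it, let $\mathsf v_p (n)$ be the exponent of $p$ in $n$, and set
\[
\ell (G) = \max_p \mathsf v_p (n) \cdot \log \log (9 |G|) \ge 1 \,.
\]

\begin{theorem} \label{5.2}~
\begin{enumerate}
\item There is an absolute constant $c \ge 1$ such that
\[
\mathsf k (G) \le \mathsf k (G_0) + \Big( 1 + \frac{26}{M} \Big) \mathsf r^* (G) \,,
\]
where $G_0$ is the sum of the $p$-components of $G$ with $p < (M \ell (G))^{cM}$.

\item Let $G$ run through a sequence of groups, and let $p (G)$ denote the smallest prime divisor of $|G|$. Suppose that
\[
\log (2 \ell (G)) = o \big( \log p (G) \big) \qquad \text{or} \qquad \log (2 \ell (G)) = o \Big( \log \frac{\mathsf r^* (G)}{\mathsf r (G)} \Big) \,.
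\]
Then $\mathsf k (G) \sim \mathsf k^* (G)$ and $\mathsf K (G) \sim \mathsf K^* (G) \sim \mathsf r^* (G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Put $t = \max_p \mathsf v_p (n)$, $Q = Q (n)$, and $x = Q^{tM}$. Then $\log (2rx) = O (M^3 \ell (G))$, whence $Q (x) \le (M \ell (G))^{cM}$ for a suitable absolute constant $c$. Write $G = G_1 \oplus G_2$, where $G_1$ is the sum of the $p$-components with $p < Q$. We split a zero-sum free sequence over $G$ into four parts.

(i) The terms outside $G_1$. The order of each of them has a prime divisor $p \ge Q$. By Theorem \ref{5.1}.1, their cross number is at most $(1 + 22/M) \mathsf r^* (G_2) + r/M$.

(ii) The terms in $G_1$ of order greater than $x$. We apply Theorem \ref{4.2} in the group $G_1$, with $K = G_1$ and with the bound $n$ for the orders. Their cross number is at most $2 \log |G_1|/\log x$. Since $\log |G_1| \le t \, \mathsf r^* (G) \log Q$, this is at most $2 \mathsf r^* (G)/M$.

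(iii) The terms in $G_1$ whose order is at most $x$ and has a prime divisor $p \ge Q (x)$. Let $\alpha_p$ be the cross number of those among them whose order has largest prime divisor $p$. For $y \ge 2$, let $G_{\le y}$ be the sum of the $p$-components of $G_1$ with $p \le y$, and let $K$ be its subgroup of elements of squarefree order. Then $\log |G_{\le y}| \le t \log |K|$ and $t \le \log x$. Hence Theorem \ref{4.2}, applied in $G_{\le y}$, gives
\[
\sum_{p \le y} \alpha_p \log p \le \Big( 1 + \frac{23}{M} \Big) \sum_{p \le y} \mathsf r_p (G_1) \log p \,.
\]
Partial summation with the decreasing weights $1/\log p$ yields $\sum_p \alpha_p \le (1 + 23/M) \mathsf r^* (G_1)$.

(iv) The remaining terms. They lie in $G_0$, so their cross number is at most $\mathsf k (G_0)$.

Adding the four bounds proves the assertion.

\smallskip
2. Fix $M$ and put $P = (M \ell (G))^{cM} \ge M$. In the first case, $G_0$ is eventually trivial. In the second case, we have $P = (\mathsf r^* (G)/r)^{o(1)}$, and so $\log |G_0| \le r \, \ell (G) P^2 = o (\mathsf r^* (G))$. By Lemma \ref{2.1}, both $\mathsf k (G_0)$ and $\mathsf r^* (G_0)$ are $o (\mathsf r^* (G))$ in either case, and so is $1/p (G)$. Now Part 1 and \eqref{basic} give
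\[
\Big( 1 - \frac 1M - o (1) \Big) \mathsf r^* (G) \le \mathsf k^* (G) \le \mathsf K (G) \le \Big( 1 + \frac{26}{M} + o (1) \Big) \mathsf r^* (G) \,.
\]
The numbers $\mathsf k (G)$ and $\mathsf K^* (G)$ lie between $\mathsf k^* (G)$ and $\mathsf K (G)$. Since $M$ was arbitrary, the claim follows.
\end{proof}

\begin{example} \label{5.3}
The first condition in Theorem \ref{5.2}.2 holds for $G = C_p^a \oplus C_q^b$, with primes $p<q$, whenever $p \to \infty$ and $(a+b) \log q \le \exp (p^{o(1)})$. The second holds for $G = C_n^r$, with $n$ the product of the first $k$ primes, whenever $k \to \infty$ and $r \le \exp (k^{o(1)})$.
\end{example}

The choice $K = G$ in Theorem \ref{4.2} gives information on the orders of the terms of long zero-sum free sequences.

\begin{corollary} \label{5.4}
Suppose that $n \ge Q (n)^2$. If a zero-sum free sequence over $G$ has $N$ terms, of which $N'$ have order less than $n$, then
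\[
N + \frac{N'}{2} \le \Big( 1 + \frac{24}{M} \Big) \frac{n \log |G|}{\log n} \,.
\]
In particular, if $n \to \infty$ and $r \le \exp (n^{o(1)})$, then in every zero-sum free sequence of length at least $(1 - o(1)) rn$ over $C_n^r$, all but $o (rn)$ terms have order $n$.
\end{corollary}

\begin{proof}
Put $B = n \log |G|/\log n$ and $Q = Q (n)$. For $Q \le d \le n/2$, we have $(\log d)/d \ge \frac 32 (\log n)/n$. By Theorem \ref{4.2} with $K=G$, the terms of order at least $Q$ contribute at most $(1 + 23/M) B$ to $N + N'/2$. By Lemma \ref{2.1}, there are at most $Q \log |G|$ further terms. They contribute at most $\frac 32 Q \log |G| \le B/M$, because $n/Q \ge Q \ge \frac 32 M \log n$. In the last statement we have $B = rn$, and for each fixed $M$ the assumption $n \ge Q (n)^2$ eventually holds.
\end{proof}

We return to the setting of \cite[Section 4]{GYZ}. Let $H$ be a Krull monoid with divisor theory $\varphi \colon H \to F$ and class group $G$, and let $F_\varphi = \varphi (H \setminus H^\times) F \cup \{1\}$. The class of a prime $\mathfrak p \in F$ is denoted by $[\mathfrak p]$. An atom $v \in H$ is {\it primary} if $\varphi (v)$ is a power of a prime $\mathfrak p$, and then $\varphi (v) = \mathfrak p^{\ord ([\mathfrak p])}$.

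\begin{corollary} \label{5.5}~
\begin{enumerate}
\item Let $q \ge Q (n)$ be a power of a prime $p$. An element $\mathfrak p_1 \cdot \ldots \cdot \mathfrak p_N \in F$, with primes $\mathfrak p_i$, lies in the conductor $F_\varphi \setminus \{1\}$ as soon as
\[
\sum_{q \mid \ord ([\mathfrak p_i])} \frac{1}{\ord ([\mathfrak p_i])} > \Big( 1 + \frac{22}{M} \Big) \mathsf r_p (G) + \frac{r}{M \omega (n)} \,.
\]

\item Suppose that every class contains a prime. For each atom $u \in H$, the element $u^n$ has a unique factorization into primary atoms. Under either condition of Theorem \ref{5.2}.2, the largest length of these factorizations is asymptotic to $n \, \mathsf r^* (G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. By Theorem \ref{5.1}.1, the sequence $[\mathfrak p_1] \cdot \ldots \cdot [\mathfrak p_N]$ has a nonempty zero-sum subsequence. The corresponding subproduct lies in $\varphi (H \setminus H^\times)$.

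2. If $\varphi (u) = \prod_{\mathfrak p} \mathfrak p^{k_{\mathfrak p}}$, then $\varphi (u^n) = \prod_{\mathfrak p} (\mathfrak p^{\ord ([\mathfrak p])})^{n k_{\mathfrak p}/\ord ([\mathfrak p])}$. The length of this factorization is $n$ times the cross number of $\prod_{\mathfrak p} [\mathfrak p]^{k_{\mathfrak p}}$. As $u$ varies, these sequences are precisely the minimal zero-sum sequences over $G$. Thus the largest length is $n \mathsf K (G)$, and Theorem \ref{5.2}.2 applies.
\end{proof}

We close with the exact form of the case $K=G$ of Theorem \ref{4.2}, which our method does not reach.

\begin{problem} \label{5.6}
Does every zero-sum free sequence $g_1 \cdot \ldots \cdot g_N$ over a finite abelian group $G$ satisfy
\[
\sum_{i=1}^N \frac{\log \ord (g_i)}{\ord (g_i)} \le \log |G| \ ?
\]
\end{problem}

\begin{thebibliography}{99}

\bibitem{CC09} E.~A. Carlen and D.~Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. \textbf{19} (2009).

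\bibitem{EK69} P.~van Emde Boas and D.~Kruyswijk, \emph{A combinatorial problem on finite abelian groups III}, Report ZW-1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{GGWZ} W.~Gao, A.~Geroldinger, G.~Wang, and X.~Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{Ge94} A.~Geroldinger, \emph{The cross number of finite abelian groups}, J. Number Theory \textbf{48} (1994).

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GYZ} A.~Geroldinger, W.~Yan, and Q.~Zhong, \emph{On conductor submonoids of factorial monoids}, arXiv preprint, February 2025.

\bibitem{Gi09} B.~Girard, \emph{A new upper bound for the cross number of finite abelian groups}, Israel J. Math. \textbf{172} (2009).

\bibitem{Gi18} B.~Girard, \emph{An asymptotically tight bound for the Davenport constant}, J. \'Ec. polytech. Math. \textbf{5} (2018).

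\bibitem{He14} X.~He, \emph{Cross number invariants of finite abelian groups}, arXiv:1308.3896.

\bibitem{Ki15} B.~Kim, \emph{The cross number of minimal zero-sum sequences in finite abelian groups}, arXiv:1410.6867.

\bibitem{Kr84} U.~Krause, \emph{A characterization of algebraic number fields with cyclic class group of prime power order}, Math. Z. \textbf{186} (1984).

\bibitem{KZ91} U.~Krause and C.~Zahlten, \emph{Arithmetic in Krull monoids and the cross number of divisor class groups}, Mitt. Math. Ges. Hamburg \textbf{12} (1991).

\bibitem{Pr17} T.~M. Price, \emph{An inequality for the heat kernel on an Abelian Cayley graph}, Electron. Commun. Probab. \textbf{22} (2017).

\bibitem{RSD17} O.~Regev and N.~Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. \textbf{31} (2017).

\bibitem{Ru81} L.~Russo, \emph{On the critical percolation probabilities}, Z. Wahrsch. Verw. Gebiete \textbf{56} (1981).

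\bibitem{Wa26} G.~Wang, \emph{Disproving conjectures on the Davenport and Narkiewicz constants}, arXiv:2609.29878.

\bibitem{Zh26} Q.~Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
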